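\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\E}{\mathcal E}
\newcommand{\Lf}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\Hs}{\mathcal H}
\newcommand{\W}{W_{\mu_n}}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dm}{\,\mathrm d\mu_n}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Stability of the Onofri trace inequality]{Sharp stability of the Onofri trace inequality on the upper half space and rigidity of the quasi-linear Liouville equation}
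\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}\ \
For every $n\ge2$, we prove that the deficit in the sharp Onofri trace inequality of Dou, Han, Yuan and Zhou on $\Rp$ is comparable, from above and from below, to the energy distance from the extremal functions. No smallness is assumed. In particular, the deficit controls the $n$-th power of the $L^n$ gradient distance, and this power is optimal. The main step is to lower the constant in the inequality under a center of mass condition, by means of an Aubin type inequality and a linearized Serrin--Zou type identity. We also classify the solutions of the associated Liouville equation with Neumann boundary under a scale invariant bound at infinity, which replaces both finite mass assumptions.

\smallskip
\noindent\textbf{Keywords}\ \ Onofri trace inequality, stability, nondegeneracy, Aubin type inequality, quasi-linear Liouville equation

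\noindent\textbf{Mathematics Subject Classification (2020).} 26D10, 35A23, 35B53, 35J92.

\tableofcontents

\section{\textbf{Introduction}}
Once the extremal functions of a sharp inequality are known, one asks whether the deficit controls the distance to them. Dou, Han, Yuan and Zhou \cite{DHYZ} found the sharp Onofri trace inequality on $\Rp$ together with its extremal functions, and left its stability as a question. We answer this question in every dimension, with a remainder that is optimal up to a constant factor. We begin with the known results.

\subsection{Onofri trace inequality and Liouville equation}
Let $n\ge2$. For $x=(x',t)\in\overline{\Rp}$ write $y=x+e_n$, $r=|y|$, and set
\[
\mu_n(x)=\frac{2}{\sigma_{n-1}r^n},\qquad X=\nabla\log\mu_n=-\frac{ny}{r^2},\qquad \alpha_n=\frac2{n^n\sigma_{n-1}},
\]
where $\sigma_{n-1}=|\mathbb S^{n-1}|$. Then $\mathrm d\mu_n:=\mu_n(x',0)\dx'$ is a probability measure on $\partial\Rp=\R^{n-1}$. For $\xi,Y\in\R^n$ let
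\[
R_n(\xi,Y)=|\xi+Y|^n-|\xi|^n-n|\xi|^{n-2}\xi\cdot Y,\qquad K_n(x,Y)=R_n(X(x),Y).
\]
The space $\W$ consists of those $w\in W^{1,n}_{\rm loc}(\overline{\Rp})$ with trace in $L^1(\mathrm d\mu_n)$ for which $|\nabla w|^n+|X|^{n-2}|\nabla w|^2\in L^1(\Rp)$. On it we consider
\[
\E(w)=\alpha_n\int_{\Rp}K_n(x,\nabla w)\dx,\qquad
\Lf(w)=\log\int_{\partial\Rp}e^w\dm-\int_{\partial\Rp}w\dm .
\]
Both functionals are nonnegative, and neither changes when a constant is added to $w$. Finally, for $\lambda>0$ and $z\in\partial\Rp$ put
\[
v_{\lambda,z}(x)=\log\frac{\lambda|x+e_n|^n}{|x-z+\lambda e_n|^n},
\]
so that $\int_{\partial\Rp} e^{v_{\lambda,z}}\dm=1$. Let $\M\subset\W$ be the set of all $v_{\lambda,z}+c$ with $c\in\R$.

\begin{thmA}[{\cite[Theorem 1.1]{DHYZ}}]
Every $w\in\W$ satisfies $\Lf(w)\le\E(w)$, with equality if and only if $w\in\M$.
\end{thmA}

For $n=2$ this is the first Lebedev--Milin inequality, see \cite{OPS}. In general it is the trace counterpart of the Onofri inequality of del Pino and Dolbeault \cite{PD}. Its equality cases come from the equation
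\begin{equation}\label{eq}
\begin{cases}
-\Delta_nu=0&\text{in }\Rp,\\
|\nabla u|^{n-2}\partial_tu=-e^u&\text{on }\partial\Rp.
\end{cases}
\end{equation}
A weak solution is a function $u\in W^{1,n}_{\rm loc}(\overline{\Rp})$ such that
\begin{equation}\label{weak}
\int_{\Rp}|\nabla u|^{n-2}\nabla u\cdot\nabla\varphi\dx=\int_{\partial\Rp}e^u\varphi\dx'
\end{equation}
for all bounded $\varphi\in W^{1,n}(\Rp)$ with bounded support.

\begin{thmB}[{\cite[Theorem 1.2]{DHYZ}}]
If a weak solution of \eqref{eq} satisfies
\begin{equation}\label{mass}
\int_{\Rp}e^{\frac n{n-1}u}\dx<\infty\qquad\text{and}\qquad\int_{\partial\Rp}e^u\dx'<\infty,
\end{equation}
then, for some $\lambda>0$ and $z\in\partial\Rp$,
\begin{equation}\label{bubble}
u(x)=\log\frac{n^{n-1}\lambda}{|x-z+\lambda e_n|^n}.
\end{equation}
\end{thmB}

Dai, Gui, Hu and Peng \cite{DGHP} treated the equation with an additional interior exponential term, again assuming that both masses are finite. For $n=2$, Ou \cite{Ou} needed only the first condition in \eqref{mass}.

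\subsection{Stability and our motivations}
Sharp gradient stability of the Sobolev inequality is due to Bianchi and Egnell \cite{BE} for $p=2$ and to Figalli and Zhang \cite{FZ} for $1<p<n$. For the Sobolev trace inequality it was proved by Ho \cite{Ho} for $p=2$ and recently by Ma, Zhang and Zhou \cite{MZZ} for $1<p<n$. The last paper is the closest to ours. It shows that the deficit is at least $c(n,p)$ times the normalized gradient distance raised to the power $\max\{2,p\}$. The inequality in Theorem A is obtained by letting $p\to n$. However, the theorem of \cite{MZZ} gives no control of $c(n,p)$ in this limit, and so it does not reach the endpoint.

On the Onofri side, Aubin \cite{A} showed that a center of mass condition on $\mathbb S^2$ almost halves the constant, at the price of an additive term. Chang and Yang \cite{CY} lowered the constant with no additive term. The optimal factor $\frac12$ was reached by Osgood, Phillips and Sarnak \cite{OPS} on $\mathbb S^1$, by Gui and Moradifam \cite{GM} on $\mathbb S^2$, and by Gui, Li, Wei and Ye \cite{GLWY} on higher dimensional spheres. Such constrained inequalities lead to stability estimates, see Carlen \cite{Ca} and Chen and Lu \cite{CLu}. A different remainder for the Lebedev--Milin inequality was found by Cai and Shouman \cite{CS}.

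In these Onofri type results the energy is a quadratic form. For $n\ge3$ the energy $\E$ is neither quadratic nor homogeneous, and its second variation is not diagonalized by spherical harmonics. We know of no earlier stability estimate for Theorem A in this range.

\subsection{Our main results}
Define the deficit and the energy distance from $\M$ by
\[
\delta(w)=\E(w)-\Lf(w),\qquad
\D(w)=\inf_{v\in\M}\alpha_n\int_{\Rp}R_n(X+\nabla v,\nabla w-\nabla v)\dx .
\]

\begin{theorem}\label{main}
Let $n\ge2$. There is $\kappa_n>0$ such that
\begin{equation}\label{stab}
\kappa_n\D(w)\le\delta(w)\le\D(w)\qquad\text{for all }w\in\W.
\end{equation}
Moreover, there is $c_n>0$ with the following property. For each $w\in\W$ normalized by $\int_{\partial\Rp} e^w\dm=1$, some $v=v_{\lambda,z}$ satisfies
\begin{equation}\label{stab2}
\begin{split}
\delta(w)\ge{}&c_n\int_{\Rp}\big(|\nabla(w-v)|^n+|X+\nabla v|^{n-2}|\nabla(w-v)|^2\big)\dx\\
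&+c_n\Big(\int_{\partial\Rp}|e^w-e^v|\dm\Big)^2 .
\end{split}
\end{equation}
\end{theorem}

By the upper bound in \eqref{stab}, no remainder in Theorem A can exceed $\D$. The lower bound follows from an improved inequality under a center of mass condition.

\begin{definition}
Let $Z=ny/r^2-e_n$. We call $w\in\W$ balanced if $\int_{\partial\Rp}Ze^w\dm=0$.
\end{definition}

\begin{theorem}\label{bal}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For each $\varepsilon>0$ there is $C(n,\varepsilon)$ such that $\Lf(w)\le(\frac12+\varepsilon)\E(w)+C(n,\varepsilon)$ for all balanced $w$.
\item[(ii)] There is $\theta_n<1$ such that $\Lf(w)\le\theta_n\E(w)$ for all balanced $w$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{opt}
\begin{itemize}
\item[(i)] For each $s>0$ there are $w_k\in\W$ such that $\inf_{v\in\M}\|\nabla(w_k-v)\|_{L^n}\to s$ and $\delta(w_k)\to\alpha_ns^n$. Hence the power $n$ of the gradient distance in \eqref{stab2} can be replaced by no other.
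\item[(ii)] If $n\ge3$ and $\Lambda_n=2+\sqrt{2n(n-1)}$, then necessarily
\[
\kappa_n\le1-\frac n{\Lambda_n}<\frac12,\qquad \theta_n\ge\frac n{\Lambda_n}>\frac12 .
\]
\item[(iii)] The number $\frac12$ in Theorem \ref{bal}(i) cannot be lowered.
\end{itemize}
\end{proposition}

Our last result weakens the hypothesis of Theorem B.

\begin{theorem}\label{class}
Let $n\ge2$. There is $\varepsilon_n>0$ such that a weak solution $u$ of \eqref{eq} has the form \eqref{bubble} as soon as one of the following holds:
\[
{\rm(a)}\ \ \sup_{\Rp}|x|^{n-1}e^{u}<\infty;\qquad\quad
{\rm(b)}\ \ \limsup_{R\to\infty}\int_{\Rp\cap\{R<|x|<3R\}}e^{\frac n{n-1}u}\dx<\varepsilon_n .
\]
In particular, the second condition in \eqref{mass} can be dropped from Theorem B.
\end{theorem}

\begin{remark}
(i) For $n=2$, the restriction of $Z$ to the boundary is the inverse stereographic projection, and Theorem \ref{bal} holds with $\theta_2=\frac12$ by \cite{OPS}. The new content of Theorems \ref{main} and \ref{bal} is the case $n\ge3$, where Proposition \ref{opt}(ii) shows that $\theta_n=\frac12$ is false. Our constants $\kappa_n$ and $\theta_n$ come from compactness and are not explicit.

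(ii) Theorem \ref{class} needs some hypothesis, since $u=-t$ solves \eqref{eq}. Finite boundary mass alone is not enough, at least for $n=2$. Indeed, if $g(\zeta)=\int_0^\zeta e^{-s^2}\mathrm ds$, then $u=\log|g'|-\operatorname{Im}g$ solves \eqref{eq} in the upper half plane and has boundary mass $\sqrt\pi$; compare \cite{GaM}.
\end{remark}

The proof of Theorem \ref{bal}(ii) follows the compactness scheme of \cite{BE}, and keeps the exact remainder $R_n$ as in \cite{FZ,MZZ}. Since $\E$ is not homogeneous, large energies cannot be scaled away, and we treat them by part (i). Small energies require the kernel of the second variation. For $p<n$ this kernel is found in \cite{MZZ} by separation of variables, a Pohozaev identity and Sturm--Liouville theory. We instead linearize the Serrin--Zou type identity \cite{SZ} used in \cite{DHYZ}, which handles all modes at once.

Section \ref{S2} reduces the problem to balanced functions and proves Theorem \ref{bal}(i). Section \ref{S3} identifies the kernel. Section \ref{S4} contains the proofs of Theorem \ref{bal}(ii), Theorem \ref{main} and Proposition \ref{opt}, and Section \ref{S5} that of Theorem \ref{class}. Facts about the function spaces are collected in Appendix \ref{SA}.

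We write $a(\xi)=|\xi|^{n-2}\xi$, $B_R^+=B_R\cap\Rp$ and $\Sigma_R=B_R\cap\partial\Rp$. Unless a domain is shown, integrals in $\mathrm dx$ are over $\Rp$ and integrals in $\mathrm d\mu_n$ are over $\partial\Rp$. We fix $\eta\in C_c^\infty(B_4;[0,1])$ with $\eta=1$ on $B_1$, and put $\eta_j(x)=\eta(2^{-j}x)$. We set $\Omega_0=B_4^+$ and $\Omega_j=\Rp\cap\{2^j<|x|<2^{j+2}\}$ for $j\ge1$, and
\[
[\phi]^2=\int r^{2-n}|\nabla\phi|^2\dx,\qquad
\Hs=\{\phi\in W^{1,2}_{\rm loc}(\overline{\Rp}):[\phi]<\infty\}.
\]
The subspace of $\Hs$ defined by $\int\phi\dm=0$ is denoted by $\Hs_0$.

\section{\textbf{Balanced functions}}\label{S2}
This section shows that every function can be balanced without changing its deficit, and then estimates balanced functions of large energy.

By Taylor's formula, $R_n(\xi,Y)$ is comparable to $|Y|^2\int_0^1(1-s)|\xi+sY|^{n-2}\mathrm ds$. By homogeneity and compactness, this integral is comparable to $(|\xi|+|Y|)^{n-2}$. Thus, with constants depending only on $n$,
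\begin{equation}\label{Rn}
R_n(\xi,Y)\simeq|\xi|^{n-2}|Y|^2+|Y|^n,\qquad \E(w)\simeq[w]^2+\|\nabla w\|_{L^n}^n .
\end{equation}
Since $|X|\le n$, we also have
\begin{equation}\label{Kn}
\big|K_n(x,Y)-|Y|^n\big|\le C(1+|Y|^{n-1}).
\end{equation}

\subsection{Invariance of the deficit}
For $w\in\W$ define $w_{\lambda,z}(x)=(w-v_{\lambda,z})(z+\lambda x)$.

\begin{lemma}\label{inv}
Let $w\in\W$ and $v=v_{\lambda,z}$. Then $w_{\lambda,z}\in\W$,
\begin{align}
\E(w_{\lambda,z})&=\alpha_n\int R_n(X+\nabla v,\nabla w-\nabla v)\dx,\label{Ev}\\
\Lf(w_{\lambda,z})&=\log\int e^w\dm-\int(w-v)e^v\dm,\label{Lv}
\end{align}
and $\delta(w_{\lambda,z})=\delta(w)$. Consequently,
\begin{equation}\label{Did}
\D(w)=\inf_{\lambda,z}\E(w_{\lambda,z})=\delta(w)+\inf_{\lambda,z}\Lf(w_{\lambda,z}).
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi=w-v$ and $X_v=X+\nabla v$. We have $X_v(z+\lambda x)=\lambda^{-1}X(x)$, and the map $x\mapsto z+\lambda x$ pushes $\mathrm d\mu_n$ forward to $e^v\mathrm d\mu_n$. This gives \eqref{Ev} and \eqref{Lv}. It also gives $w_{\lambda,z}\in\W$, because $v$ and $|X_v|/|X|$ are bounded.

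By the definition of $R_n$,
\begin{equation}\label{three}
\alpha_nR_n(X,\nabla w)=\alpha_nR_n(X_v,\nabla\phi)+\alpha_nR_n(X,\nabla v)+F\cdot\nabla\phi,
\end{equation}
where
\[
F=n\alpha_n\big(a(X_v)-a(X)\big)=\frac2{\sigma_{n-1}}\Big(\frac{y}{r^n}-\frac{x-z+\lambda e_n}{|x-z+\lambda e_n|^n}\Big).
\]
The field $F$ is divergence free, $|F|\le Cr^{-n}$, and $-F\cdot e_n=(e^v-1)\mu_n$ on $\partial\Rp$. By \eqref{dyadic},
\[
\int|F||\phi||\nabla\eta_j|\dx\le C2^{-j}\fint_{\Omega_j}|\phi|\dx\le C2^{-j}(1+j)\to0 .
\]
Applying the divergence theorem to $\eta_j\phi F$ and letting $j\to\infty$, we obtain $\int F\cdot\nabla\phi\dx=\int\phi(e^v-1)\dm$. Theorem A gives $\E(v)=\Lf(v)=-\int v\dm$. Hence the integral of \eqref{three} reads
\[
\E(w)=\E(w_{\lambda,z})+\int\phi e^v\dm-\int w\dm .
\]
In view of \eqref{Lv}, this is $\delta(w)=\delta(w_{\lambda,z})$.
\end{proof}

\begin{lemma}\label{center}
(i) For each $w\in\W$, some $w_{\lambda,z}$ is balanced.

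(ii) The balanced elements of $\M$ are exactly the constants.
\end{lemma}

\begin{proof}
Differentiation in the parameters gives
\begin{equation}\label{score}
\lambda\partial_{z_i}v_{\lambda,z}(x)=Z_i\Big(\frac{x-z}\lambda\Big)\quad(i<n),\qquad
\lambda\partial_\lambda v_{\lambda,z}(x)=-Z_n\Big(\frac{x-z}\lambda\Big).
\end{equation}
Note that $Z$ is bounded.

(i) We may assume $\int e^w\dm=1$. Let $(\lambda,z)$ run through a sequence leaving every compact subset of $(0,\infty)\times\R^{n-1}$. Along a subsequence, $e^{v_{\lambda,z}/2}\to0$ on $\partial\Rp$ except at one point at most. These functions have norm one in $L^2(\mathrm d\mu_n)$, so they tend to zero weakly. Therefore
\begin{equation}\label{hell}
\int e^{(v_{\lambda,z}+w)/2}\dm\to0\qquad\text{as $(\lambda,z)$ leaves all compact sets.}
\end{equation}
By Jensen's inequality,
\[
J(\lambda,z):=\int v_{\lambda,z}e^w\dm\le\int we^w\dm+2\log\int e^{(v_{\lambda,z}+w)/2}\dm\to-\infty,
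\]
where $\int we^w\dm$ is finite by \eqref{exp}. So the $C^1$ function $J$ has a maximum point. There, \eqref{score} gives $\int Z(\frac{x-z}\lambda)e^w\dm=0$. After a change of variables, this says that $w_{\lambda,z}$ is balanced.

(ii) Differentiating $\int e^{v_{\lambda,z}}\dm=1$ at $(1,0)$ gives $\int Z\dm=0$, so constants are balanced. If $z\ne0$, then
\[
z\cdot\int Ze^{v_{\lambda,z}}\dm=\frac{2n\lambda}{\sigma_{n-1}}\int_{\R^{n-1}}\frac{x'\cdot z}{1+|x'|^2}\,\frac{\mathrm dx'}{(|x'-z|^2+\lambda^2)^{n/2}}>0,
\]
as one sees by pairing $x'$ with $-x'$. If $z=0$, then
\[
\int Z_ne^{v_{\lambda,0}}\dm=\int\frac{n}{1+\lambda^2|x'|^2}\dm-1 .
\]
This is strictly decreasing in $\lambda$, so it vanishes only at $\lambda=1$.
\end{proof}

\subsection{Aubin type inequality}
We adapt the cut-off argument of Aubin \cite{A} and of Chen and Li \cite{CL}. The cut-off functions are constant near infinity, so $K_n$ has to be compared with $|Y|^n$ only on a bounded set.

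\begin{proof}[Proof of Theorem \ref{bal}(i)]
Suppose that there are balanced $w_k$ with $\int w_k\dm=0$ and
\begin{equation}\label{contra}
\Lf(w_k)\ge(\tfrac12+\varepsilon)E_k+k,\qquad E_k:=\E(w_k).
\end{equation}
Then $E_k\to\infty$ by Theorem A.

\textbf{Step 1.} \emph{The mass is spread over two regions.} Along a subsequence, the probability measures $\nu_k=e^{w_k}\mathrm d\mu_n/\int e^{w_k}\dm$ converge weakly to a probability measure $\nu$ on the compact space $\partial\Rp\cup\{\infty\}$. On this space $Z$ is continuous, with $Z(\infty)=-e_n$, and $|Z|^2=1+n(n-2)r^{-2}\ge1$. Since $\int Z\,\mathrm d\nu=0$, the support of $\nu$ contains two points $p_1\ne p_2$. We may assume $p_1\ne\infty$.

Choose $R>0$ and smooth functions $\chi_1,\chi_2:\overline{\Rp}\to[0,1]$ with disjoint supports, such that $\chi_i=1$ near $p_i$, and $\chi_1=0$, $\chi_2=1$ outside $B_R$. There is $b>0$ with $\nu_k(\{\chi_i=1\})\ge b$ for $i=1,2$ and all large $k$.

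\textbf{Step 2.} \emph{The energy splits.} Put $s_k=E_k^{3/4}$ and $h_k=(w_k-s_k)^+$. By \eqref{Lq} and \eqref{Rn},
\[
\int_{B_R^+}h_k^n\dx\le s_k^{-n}\int_{B_R^+}|w_k|^{2n}\dx\le CE_k^{2-3n/4}=o(E_k).
\]
Hence $\|\nabla(\chi_ih_k)\|_{L^n(B_R^+)}\le\|\chi_i\nabla w_k\|_{L^n(B_R^+)}+o(E_k^{1/n})$, and both sides are $O(E_k^{1/n})$. Using \eqref{Kn}, H\"older's inequality and $\chi_1^n+\chi_2^n\le1$, we get
\begin{align*}
\sum_{i=1}^2\int_{B_R^+}K_n(x,\nabla(\chi_ih_k))\dx
&\le\int_{B_R^+}|\nabla w_k|^n\dx+o(E_k)\\
&=\int_{B_R^+}K_n(x,\nabla w_k)\dx+o(E_k).
\end{align*}
Outside $B_R^+$ we have $\chi_1h_k=0$, while $\nabla(\chi_2h_k)$ equals $0$ or $\nabla w_k$ almost everywhere. Since $K_n\ge0$ and $K_n(x,0)=0$, it follows that
\begin{equation}\label{split}
\E(\chi_1h_k)+\E(\chi_2h_k)\le E_k+o(E_k).
\end{equation}

\textbf{Step 3.} \emph{Conclusion.} By Step 1, $b\int e^{w_k}\dm\le e^{s_k}\int e^{\chi_ih_k}\dm$. Theorem A for $\chi_ih_k$, together with \eqref{Lq}, gives
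\[
\Lf(w_k)\le s_k-\log b+\int|w_k|\dm+\E(\chi_ih_k)=\E(\chi_ih_k)+o(E_k).
\]
Adding these for $i=1,2$ and using \eqref{split}, we find $2\Lf(w_k)\le E_k+o(E_k)$. This contradicts \eqref{contra}.
\end{proof}

\section{\textbf{Nondegeneracy}}\label{S3}
Here we study the second variation of $\delta$ at $0$. Set
\[
A=I+(n-2)\frac{y\otimes y}{r^2},\qquad
Q(\phi)=\frac2{n\sigma_{n-1}}\int r^{2-n}A\nabla\phi\cdot\nabla\phi\dx,
\]
and $\Var(\phi)=\int\phi^2\dm-(\int\phi\dm)^2$. The Hessian of $|\xi|^n$ at $\xi=X$ is $n^{n-1}r^{2-n}A$. So for bounded $\phi\in\W$, \eqref{Rn} and dominated convergence give
\begin{equation}\label{second}
\E(\varepsilon\phi)=\tfrac12\varepsilon^2Q(\phi)+o(\varepsilon^2),\qquad
\Lf(\varepsilon\phi)=\tfrac12\varepsilon^2\Var(\phi)+o(\varepsilon^2).
\end{equation}

\begin{proposition}\label{nondeg}
Every $\phi\in\Hs_0$ satisfies $Q(\phi)\ge\int\phi^2\dm$. If equality holds, then $\phi=b\cdot Z$ for some $b\in\R^n$.
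\end{proposition}

\subsection{A linear differential identity}
In the rest of this section, repeated indices $i,k,l$ are summed.

\begin{lemma}\label{identity}
Let $\phi$ be a smooth solution of $\dv(r^{2-n}A\nabla\phi)=0$ in $\Rp$. Define
\[
V=r^2A\nabla\phi+n\phi y,\qquad h=\phi+y\cdot\nabla\phi,\qquad T_{ik}=\partial_kV_i-nh\delta_{ik}.
\]
Then
\begin{gather}
y\cdot V=r^2\big((n-1)h+\phi\big),\qquad \tr T=0,\qquad \partial_iT_{ik}=n(n-1)\partial_kh,\label{T1}\\
\partial_i(r^{-n}T_{ik})=0,\qquad \tr(T^2)\ge\frac{|T|^2}{n-1}.\label{T2}
\end{gather}
\end{lemma}

\begin{proof}
We can write $V=r^2\nabla\phi+((n-2)h+2\phi)y$, which gives the formula for $y\cdot V$. Since $r^{-n}y$ is divergence free, the equation yields $\dv(r^{-n}V)=nr^{-n}(h-\phi)$. Thus
\[
\dv V=nr^{-2}y\cdot V+n(h-\phi)=n^2h,
\]
and the rest of \eqref{T1} follows. Next,
\[
y_i\partial_kV_i=\partial_k(y\cdot V)-V_k=(n-1)r^2\partial_kh+nhy_k,
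\]
that is, $y_iT_{ik}=(n-1)r^2\partial_kh$. Therefore
\[
\partial_i(r^{-n}T_{ik})=r^{-n}\big(\partial_iT_{ik}-nr^{-2}y_iT_{ik}\big)=0 .
\]

For the inequality, let $q=\frac n{n-1}$ and $B=D^2(r^q/q)=r^{q-2}A^{-1}$. Since $Ay=(n-1)y$, we have $BV=\nabla(r^q\phi)$. Differentiating this,
\[
B_{li}\partial_kV_i=\partial_{kl}(r^q\phi)-V_i\,\partial_{ikl}(r^q/q),
\]
which is symmetric in $k$ and $l$. So $A^{-1}T$ is symmetric, and hence so is $S=A^{-1/2}TA^{1/2}$. The eigenvalues of $A$ are $1$ and $n-1$. It follows that
\[
|T|^2=|A^{1/2}SA^{-1/2}|^2\le(n-1)|S|^2=(n-1)\tr(T^2).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{nondeg}}
By Theorem A and \eqref{second}, $Q\ge\Var$ on $C_c^\infty(\overline{\Rp})$. By Lemma \ref{space}(i) and (ii), the same holds on $\Hs$.

Suppose that equality holds for $\phi\in\Hs_0$. Then $\phi$ minimizes $Q-\Var$ on $\Hs$, and so
\[
\int r^{2-n}A\nabla\phi\cdot\nabla\psi\dx=n\int_{\partial\Rp}r^{-n}\phi\psi\dx'\qquad\text{for all }\psi\in\Hs .
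\]
This is a linear elliptic Robin problem with smooth coefficients. Hence $\phi\in C^\infty(\overline{\Rp})$, and Lemma \ref{identity} applies. Since $y_n=1$ on $\partial\Rp$, the boundary condition says exactly that $V_n=0$ there. Tangential differentiation gives $T_{nk}=0$ on $\partial\Rp$ for $k<n$.

Let $m_j$ be the mean of $\phi$ over $\Omega_j$, and put
\[
\widetilde V=V-nm_jx=r^2A\nabla\phi+n(\phi-m_j)y+nm_je_n .
\]
On $\partial\Rp$ we still have $\widetilde V_n=0$, so $T_{nk}\widetilde V_k=0$ there. Moreover, $\partial_i\widetilde V_k=T_{ki}+n(h-m_j)\delta_{ik}$. Thus Lemma \ref{identity} gives
\[
\partial_i\big(r^{-n}T_{ik}\widetilde V_k\big)=r^{-n}\tr(T^2)\ge\frac{r^{-n}|T|^2}{n-1}.
\]
Multiply by $\eta_j^2$ and integrate by parts. No boundary term appears, and the Cauchy--Schwarz inequality yields
\begin{align*}
\int\eta_j^2r^{-n}|T|^2\dx&\le C\int r^{-n}|\widetilde V|^2|\nabla\eta_j|^2\dx\\
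&\le C\int_{\Omega_j}\big(r^{2-n}|\nabla\phi|^2+r^{-n}|\phi-m_j|^2\big)\dx+C4^{-j}m_j^2 .
\end{align*}
By \eqref{dyadic}, the right-hand side tends to $0$ as $j\to\infty$. Hence $T=0$.

Now \eqref{T1} shows that $h$ is constant, and then $V=nhy+nb$ for some $b\in\R^n$. By the first formula in \eqref{T1}, $\phi=h+nb\cdot y/r^2$. So $\phi-b\cdot Z$ is constant. This constant is zero, because $\int\phi\dm=0$ and $\int Z\dm=0$. \qed

\section{\textbf{Sharp stability of the Onofri trace inequality}}\label{S4}
We now combine the two preceding sections, and afterwards test the optimality of the results.

\subsection{Proof of Theorem \ref{bal}(ii)}
If the statement fails, there are nonconstant balanced $w_k$ with $\int w_k\dm=0$ and
\begin{equation}\label{ratio}
\Lf(w_k)/\E(w_k)\to1 .
\end{equation}
We pass to subsequences without further mention.

\textbf{Step 1.} \emph{The energies tend to zero.} By Theorem \ref{bal}(i), $\E(w_k)$ is bounded. By \eqref{Rn} and Lemma \ref{space}(i), $w_k\to w$ weakly in $\Hs_0$ and strongly in $L^2(\mathrm d\mu_n)$. Regarded as a functional on $\Hs_0$ with values in $[0,\infty]$, $\E$ is convex, and it is lower semicontinuous by Fatou's lemma. Thus $\E(w)\le\liminf\E(w_k)$, and in particular $w\in\W$.

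From $|e^{w_k}-e^w|\le|w_k-w|(e^{w_k}+e^w)$ and \eqref{exp} we get $e^{w_k}\to e^w$ in $L^1(\mathrm d\mu_n)$. So $w$ is balanced, and by \eqref{ratio},
\[
\E(w)\le\lim\E(w_k)=\lim\Lf(w_k)=\Lf(w).
\]
By Theorem A and Lemma \ref{center}(ii), $w$ is constant. Hence $\E(w_k)\to\Lf(w)=0$.

Write $\E(w_k)=\frac12\varepsilon_k^2$ with $\varepsilon_k>0$, and $\phi_k=w_k/\varepsilon_k$. By \eqref{Rn},
\[
[\phi_k]\le C,\qquad \|\nabla w_k\|_{L^n}\le C\varepsilon_k^{2/n}.
\]
We may therefore assume that $\phi_k\to\phi$ weakly in $\Hs_0$ and strongly in $L^2(\mathrm d\mu_n)$.

\textbf{Step 2.} \emph{The boundary terms.} For $0<\tau<1$ and $s\in\R$, the two cases $|s|\le\tau$ and $|s|>\tau$ give
\[
\big|e^s-1-s-\tfrac12s^2\big|\le\tfrac16|s|^3e^{|s|}\le\tau s^2+\tau^{2-n}|s|^{n+1}e^{|s|}.
\]
By the Cauchy--Schwarz inequality, \eqref{Lq} and \eqref{exp},
\[
\int|w_k|^{n+1}e^{|w_k|}\dm\le C\|\nabla w_k\|_{L^n}^{n+1}\le C\varepsilon_k^{2+2/n}.
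\]
Since $\tau$ is arbitrary, $e^{w_k}=1+\varepsilon_k\phi_k+\frac12\varepsilon_k^2\phi_k^2+o(\varepsilon_k^2)$ in $L^1(\mathrm d\mu_n)$. Insert this into \eqref{ratio} and into $\int Z(e^{w_k}-1)\dm=0$. In the limit we obtain
\begin{equation}\label{limit}
\int\phi^2\dm=1,\qquad\int Z\phi\dm=0 .
\end{equation}

\textbf{Step 3.} \emph{The energy.} The function $G_k(x,Y)=2\alpha_n\varepsilon_k^{-2}K_n(x,\varepsilon_kY)$ is nonnegative and convex in $Y$. Together with its $Y$-gradient, it converges uniformly on bounded sets to
\[
G(x,Y)=\frac2{n\sigma_{n-1}}r^{2-n}AY\cdot Y .
\]
Let $U_N=\{x\in B_N^+:|\nabla\phi(x)|\le N\}$. By convexity,
\[
1=\int G_k(x,\nabla\phi_k)\dx\ge\int_{U_N}\big(G_k(x,\nabla\phi)+\nabla_YG_k(x,\nabla\phi)\cdot(\nabla\phi_k-\nabla\phi)\big)\dx .
\]
Since $\nabla\phi_k\rightharpoonup\nabla\phi$ in $L^2(U_N)$, the right-hand side tends to $\int_{U_N}G(x,\nabla\phi)\dx$. Letting $N\to\infty$, we find $Q(\phi)\le1=\int\phi^2\dm$.

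Proposition \ref{nondeg} now gives $\phi=b\cdot Z$. Then $\int\phi^2\dm=b\cdot\int Z\phi\dm$, which contradicts \eqref{limit}. \qed

\subsection{Proof of Theorem \ref{main}}
Since $\Lf\ge0$, the bound $\delta\le\D$ follows from \eqref{Did}. Choose $(\lambda,z)$ by Lemma \ref{center}(i). Lemma \ref{inv} and Theorem \ref{bal}(ii) give
\begin{equation}\label{final}
\delta(w)=\delta(w_{\lambda,z})\ge(1-\theta_n)\E(w_{\lambda,z})\ge(1-\theta_n)\D(w).
\end{equation}
This is \eqref{stab} with $\kappa_n=1-\theta_n$.

Let $v=v_{\lambda,z}$. By \eqref{Ev} and \eqref{Rn}, $\E(w_{\lambda,z})$ controls the first integral in \eqref{stab2}. If $\int e^w\dm=1$, then Theorem A, \eqref{Lv} and Pinsker's inequality give
\[
\E(w_{\lambda,z})\ge\Lf(w_{\lambda,z})=\int e^v\log\frac{e^v}{e^w}\dm\ge\frac12\Big(\int|e^v-e^w|\dm\Big)^2 .
\]
So \eqref{stab2} also follows from \eqref{final}. \qed

\subsection{Optimality}
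\begin{proof}[Proof of Proposition \ref{opt}]
(i) Take $\varphi\in C_c^\infty(B_1)$ with $\|\nabla\varphi\|_{L^n}=s$, and let $w_k(x)=\varphi(k(x-e_n))$ for $k\ge2$. Then $\Lf(w_k)=0$. Integrating \eqref{Kn} over $B_{1/k}(e_n)$ gives $\E(w_k)\to\alpha_ns^n$. Every $v\in\M$ satisfies $|\nabla v|\le2n/t$. Hence
\[
s\ge\inf_{v\in\M}\|\nabla(w_k-v)\|_{L^n}\ge\inf_{v\in\M}\|\nabla(w_k-v)\|_{L^n(B_{1/k}(e_n))}\ge s-\frac Ck .
\]

(ii) Let $\gamma=\sqrt{2n/(n-1)}$ and $\phi=y_1y_2r^{-2-\gamma}$, a bounded element of $\W$. In polar coordinates for $y$,
\[
r^n\dv(r^{2-n}A\nabla\phi)=(n-1)(r\partial_r)^2\phi+\Delta_{\mathbb S^{n-1}}\phi=\big((n-1)\gamma^2-2n\big)\phi=0 .
\]
As $n\ge3$, on $\partial\Rp$ we have $-r^2(A\nabla\phi)_n=(2+\gamma)\phi+(n-2)\gamma\phi=\Lambda_n\phi$. Integration by parts gives
\begin{equation}\label{eigen}
Q(\phi)=\frac{\Lambda_n}n\int\phi^2\dm .
\end{equation}
By parity, $\int\phi\dm=0$ and $\int Z\phi\dm=0$. Put
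\[
P(\lambda,z)=\int\phi e^{v_{\lambda,z}}\dm,\qquad H(\lambda,z)=\int v_{\lambda,z}e^{v_{\lambda,z}}\dm .
\]
The function $P$ is smooth and bounded. By \eqref{score}, it vanishes at $(1,0)$ together with its gradient. Writing $v=v_{\lambda,z}$, we have $H=\int(ve^v-e^v+1)\dm$. So $H$ is positive away from $(1,0)$. Near $(1,0)$ it is at least $c(|\lambda-1|^2+|z|^2)$, by \eqref{score} and the linear independence of the $Z_i$ on $\partial\Rp$. By Jensen's inequality and \eqref{hell}, $H\ge-2\log\int e^{v/2}\dm\to\infty$ as $(\lambda,z)$ leaves all compact sets.

Hence $|P|\le CH$ everywhere. For small $\varepsilon$ and all $(\lambda,z)$, \eqref{Lv} then gives
\[
\Lf\big((\varepsilon\phi)_{\lambda,z}\big)=\Lf(\varepsilon\phi)-\varepsilon P(\lambda,z)+H(\lambda,z)\ge\Lf(\varepsilon\phi).
\]
So $\D(\varepsilon\phi)=\E(\varepsilon\phi)$ by \eqref{Did}. By \eqref{second} and \eqref{eigen}, $\delta(\varepsilon\phi)/\D(\varepsilon\phi)\to1-n/\Lambda_n$. This bounds $\kappa_n$, and the bound on $\theta_n$ follows from \eqref{final}. Finally, $\Lambda_n<2n$ is equivalent to $n>2$.

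(iii) For $S,S'\ge1$ let
\[
w(x)=\begin{cases}n\min\{-\log|x|,\,S\},&|x|\le1,\\ n\min\{\log|x|,\,S'/(n-1)\},&|x|\ge1.\end{cases}
\]
Where $\nabla w\neq0$, we have $K_n(x,\nabla w)=n^n|x|^{-n}+O(|x|^{1-n})$ for $|x|<1$, and $K_n(x,\nabla w)=(n-1)n^n|x|^{-n}+O(|x|^{-n-1})$ for $|x|>1$. Hence $\E(w)=S+S'+O(1)$. Also $\int w\dm=O(1)$.

The restrictions of $e^w\mathrm d\mu_n$ to $\{|x'|<1\}$ and $\{|x'|>1\}$ have masses comparable to $e^S$ and $e^{S'}$. After normalization, they converge to the Dirac masses at $0$ and $\infty$ as $S,S'\to\infty$. Now $Z_n(0)=n-1$ and $Z_n(\infty)=-1$. So there is $C_0$ such that, for large $S$, the integral $\int Z_ne^w\dm$ changes sign as $S'$ runs through $[S-C_0,S+C_0]$. The other components of $\int Ze^w\dm$ vanish by symmetry. We thus obtain balanced functions with $\E(w)=2S+O(1)$ and $\Lf(w)=S+O(1)$ for all large $S$.
\end{proof}

\section{\textbf{Classification}}\label{S5}
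The aim of this section is to derive \eqref{mass} from either hypothesis of Theorem \ref{class}. Let $u$ be a weak solution of \eqref{eq}, extended to $\R^n$ as an even function of $t$.

\subsection{Harnack inequality}
We use the following case of Serrin's results \cite{S}. If $F\in L^q_{\rm loc}$ for all $q<\infty$, then every $W^{1,n}_{\rm loc}$ solution of $\dv(a(\nabla h)+F)=0$ is continuous. If moreover $h\ge0$ and $F$ is bounded in $B_{3\rho}(x_0)$, then
\[
\sup_{B_\rho(x_0)}h\le C(n)\Big(\inf_{B_\rho(x_0)}h+\rho\|F\|_{L^\infty}^{1/(n-1)}\Big).
\]

\begin{lemma}\label{harnack}
The function $u$ is continuous on $\R^n$. If $u\le s$ in $B_{3\rho}(x_0)$, then
\[
\sup_{B_\rho(x_0)}(s-u)\le C(n)\Big(\inf_{B_\rho(x_0)}(s-u)+\rho e^{s/(n-1)}\Big).
\]
\end{lemma}

\begin{proof}
Theorem A, applied to $q\eta_ju$, shows that $g=e^{u(\cdot,0)}$ lies in $L^q_{\rm loc}(\R^{n-1})$ for all $q<\infty$. By truncation, \eqref{weak} therefore holds for unbounded $\varphi$ as well. Since $\int_{\partial\Rp}g\varphi\dx'=-\int g(x')\partial_t\varphi\dx$, we have
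\[
\dv\big(a(\nabla u)+\operatorname{sgn}(t)g(x')e_n\big)=0\quad\text{in }\R^n .
\]
So $u$ is continuous. In $B_{3\rho}(x_0)$ the equation remains true if $g$ is replaced by $0$ outside $\{x':(x',0)\in B_{3\rho}(x_0)\}$. After this change $0\le g\le e^s$, and Serrin's inequality applies to $s-u$.
\end{proof}

\subsection{Proof of Theorem \ref{class}}
Step 1 is a standard point selection argument. Steps 2 and 3 are capacity estimates of the kind used in \cite[Section 4]{DHYZ}, but we keep the exact constants and do not assume that the boundary mass is finite.

\textbf{Step 1.} \emph{(b) implies (a).} Let $|x_0|=2R$, and let $x_1$ maximize
\[
\Phi(x)=(R-|x-x_0|)e^{u(x)/(n-1)}
\]
over $\overline{B_R(x_0)}$. Put $d=R-|x_1-x_0|$ and $\rho=e^{-u(x_1)/(n-1)}$. Suppose that $\Phi(x_1)=d/\rho\ge6$. On $B_{3\rho}(x_1)$ we then have $R-|x-x_0|\ge d/2$, and so $u\le u(x_1)+(n-1)\log2$. Lemma \ref{harnack} gives $u\ge u(x_1)-C(n)$ on $B_\rho(x_1)$. Hence
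\[
2\int_{B_{3R}^+\setminus B_R^+}e^{\frac n{n-1}u}\dx\ge\int_{B_\rho(x_1)}e^{\frac n{n-1}u}\dx\ge|B_1|e^{-\frac n{n-1}C(n)}=:2\varepsilon_n .
\]
Under (b), this is impossible for large $R$. Thus $Re^{u(x_0)/(n-1)}\le\Phi(x_1)<6$ for large $R$, and (a) follows from the continuity of $u$.

From now on we assume $u\le C_0-(n-1)\log|x|$, and constants may depend on $u$. In particular, $\sup u<\infty$. Put
\[
\overline u(R)=\max_{|x|=R}u,\qquad\underline u(R)=\min_{|x|=R}u,\qquad s_R=C_0-(n-1)\log\frac R2 .
\]
We have $u\le s_R$ for $|x|\ge R/2$. Apply Lemma \ref{harnack} along a chain of balls of radius $R/6$ centered on $\partial B_R$. This gives
\begin{equation}\label{sphere}
s_R-\underline u(R)\le C\big(s_R-\overline u(R)+1\big),
\end{equation}
with $C$ independent of $R$. Define $\beta\in(0,\infty]$ by $\int_{\partial\Rp}e^u\dx'=\frac12\sigma_{n-1}\beta^{n-1}$.

\textbf{Step 2.} \emph{We have $\beta>n-1$.} Suppose that $\beta\le n-1$. For large $R$, the number $D=\min_{\overline{B_1}}u-\overline u(R)$ is positive. Let $\psi=\min\{(u-\overline u(R))^+,D\}$ in $B_R^+$, and $\psi=0$ elsewhere. Then $\psi=D$ on $B_1^+$. H\"older's inequality along rays, followed by \eqref{weak}, gives
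\[
\frac{\sigma_{n-1}}2\frac{D^n}{(\log R)^{n-1}}\le\int|\nabla\psi|^n\dx=\int_{\partial\Rp}e^u\psi\dx'\le\frac{\sigma_{n-1}}2\beta^{n-1}D .
\]
So $D\le(n-1)\log R$, which means that $s_R-\overline u(R)$ is bounded. By \eqref{sphere}, $e^u\ge c|x|^{1-n}$ for large $|x|$. Then $\beta=\infty$, a contradiction.

\textbf{Step 3.} \emph{Improved decay.} By Step 2, we can fix $R_0$ such that
\[
N:=\int_{\Sigma_{R_0}}e^u\dx'=\tfrac12\sigma_{n-1}\beta_0^{n-1}\qquad\text{with }\beta_0>n-1 .
\]
For $R>R_0$, let $\zeta$ minimize $\frac1n\int_{B_R^+}|\nabla\zeta|^n\dx-\int_{\Sigma_{R_0}}e^u\zeta\dx'$ among the functions in $W^{1,n}(B_R^+)$ that vanish on $\partial B_R\cap\Rp$. For every $\varphi$ in this class,
\begin{equation}\label{zeta}
\int_{B_R^+}a(\nabla\zeta)\cdot\nabla\varphi\dx=\int_{\Sigma_{R_0}}e^u\varphi\dx' .
\end{equation}
Taking $\varphi=(\zeta-u+\underline u(R))^+$ in \eqref{zeta} and \eqref{weak}, we get
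\[
\int_{B_R^+}(a(\nabla\zeta)-a(\nabla u))\cdot\nabla\varphi\dx\le0 .
\]
Since $a$ is strictly monotone, $\varphi=0$, that is, $\zeta\le u-\underline u(R)$. The choice $\varphi=\zeta$ in \eqref{zeta} now yields
\[
\|\nabla\zeta\|_{L^n}^n\le N\big(\sup u-\underline u(R)\big).
\]
The choice $\varphi=\min\{1,\log(R/|x|)/\log(R/R_0)\}$ and H\"older's inequality yield
\[
N^n\le\|\nabla\zeta\|_{L^n}^{n(n-1)}\,\frac{\sigma_{n-1}}2\Big(\log\frac R{R_0}\Big)^{1-n}.
\]
Together, these estimates give $\sup u-\underline u(R)\ge\beta_0\log(R/R_0)$. Hence
\[
s_R-\underline u(R)\ge(\beta_0-n+1)\log R-C .
\]
By \eqref{sphere}, there is $c>0$ such that $u(x)\le C-(n-1+c)\log|x|$ for large $|x|$. Both integrals in \eqref{mass} are therefore finite, and Theorem B completes the proof. \qed

\appendix
\section{\textbf{Weighted trace estimates}}\label{SA}
The following lemma is proved by a standard dyadic argument; see \cite[Section 2]{MZZ} for a version with $p<n$.

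\begin{lemma}\label{space}
Let $\phi\in\Hs$ and $m_j=\fint_{\Omega_j}\phi\dx$. Then
\begin{equation}\label{dyadic}
\int_{\Omega_j}r^{-n}|\phi-m_j|^2\dx\le C\int_{\Omega_j}r^{2-n}|\nabla\phi|^2\dx,\qquad|m_j-m_0|\le Cj[\phi].
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] The trace of $\phi$ lies in $L^2(\mathrm d\mu_n)$. With the norm $[\,\cdot\,]$, $\Hs_0$ is a Hilbert space, and the trace map $\Hs_0\to L^2(\mathrm d\mu_n)$ is compact.
\item[(ii)] There are $\psi_j\in C_c^\infty(\overline{\Rp})$ with $[\phi-\psi_j]\to0$.
\item[(iii)] $\W=\{w\in\Hs:\nabla w\in L^n(\Rp)\}$. For $w\in\W\cap\Hs_0$, $1\le q<\infty$ and $R>0$,
\begin{gather}
\|w\|_{L^q(\mathrm d\mu_n)}+\|w\|_{L^q(B_R^+)}\le C(n,q,R)\|\nabla w\|_{L^n},\label{Lq}\\
\int e^{q|w|}\dm\le2\exp\big(C(n,q)\E(w)\big).\label{exp}
\end{gather}
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Gamma_j=\overline{\Omega_j}\cap\partial\Rp$. The sets $\Omega_j$, $j\ge1$, are dilates of one connected Lipschitz domain, and $r\simeq2^j$ on $\Omega_j$. So the Poincar\'e and trace inequalities give
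\begin{equation}\label{poinc}
\fint_{\Omega_j}|\phi-m_j|^2\dx+\fint_{\Gamma_j}|\phi-m_j|^2\dx'\le C\int_{\Omega_j}r^{2-n}|\nabla\phi|^2\dx .
\end{equation}
The set $\Omega_j\cap\Omega_{j+1}$ occupies a fixed proportion of both $\Omega_j$ and $\Omega_{j+1}$. Hence $|m_{j+1}-m_j|\le C[\phi]$, and \eqref{dyadic} follows.

(i) On $\Gamma_j$ we have $\mu_n\le C2^{-j}/|\Gamma_j|$. Therefore
\begin{equation}\label{tail}
\int_{\Gamma_j}|\phi-m_0|^2\dm\le C2^{-j}(1+j)^2[\phi]^2 .
\end{equation}
Summing over $j$, we get $\|\phi-m_0\|_{L^2(\mathrm d\mu_n)}\le C[\phi]$. For $\phi\in\Hs_0$ this implies $|m_0|\le C[\phi]$. So on $\Hs_0$, $[\phi]$ controls the norms of $L^2(\mathrm d\mu_n)$ and of every $W^{1,2}(B_R^+)$, which gives completeness. The trace map $W^{1,2}(B_R^+)\to L^2(\Sigma_R)$ is compact, and the tails are uniformly small by \eqref{tail}. This proves compactness.

(ii) By \eqref{dyadic}, $[\phi-\eta_j(\phi-m_j)]\to0$. Each $\eta_j(\phi-m_j)$ can be approximated in $W^{1,2}$ by smooth functions supported in a fixed bounded set.

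(iii) The description of $\W$ follows from (i) and the local Poincar\'e inequality. By the Sobolev and trace embeddings of $W^{1,n}$, and by scaling,
\[
\fint_{\Omega_j}|w-m_j|^q\dx+\fint_{\Gamma_j}|w-m_j|^q\dx'\le C(n,q)\|\nabla w\|_{L^n}^q,
\]
where $m_j$ is now the mean of $w$. Using this in place of \eqref{poinc}, the argument of (i) gives \eqref{Lq}. Finally, \eqref{exp} is Theorem A applied to $\pm qw$, since $\E(\pm qw)\le C(n,q)\E(w)$ by \eqref{Rn}.
\end{proof}

\end{document}
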